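\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\title{The bow-tie and the distribution of PageRank in the directed Buckley--Osthus model of a random web graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed scale-free graph of Bollob\'as, Borgs, Chayes and Riordan. It extends the Buckley--Osthus model by letting a page add links after its creation. We prove that it has two well-known properties of the web, both of which fail in the Buckley--Osthus model itself. First, for all nondegenerate parameters it has a giant strongly connected component, and we find the limiting sizes of all parts of its ``bow-tie''. When each link is kept with probability $p$, we give the threshold for this structure in closed form and show that the transition is of infinite order. Second, we prove the power-law hypothesis for PageRank in this model. For every damping factor, the limiting distributions of PageRank and of the in-degree have the same tail exponent, and at nodes of large in-degree the two quantities are asymptotically proportional.
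\end{abstract}

\section{Introduction}

Three empirical findings have guided the modelling of the web graph. The degrees follow power laws \cite{BA,Broder}. The graph has the shape of a bow-tie \cite{Broder}: it has a giant strongly connected core, a large set of pages that lead to the core, a large set of pages reached from the core, and a large remainder. Finally, PageRank \cite{BP} follows a power law with the same exponent as the in-degree \cite{PRU}. The last statement is known as the power-law hypothesis.

Preferential attachment was introduced in \cite{BA} to explain the first finding. The degree sequence was determined rigorously by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST}, and by Buckley and Osthus \cite{BO} for the model with an initial attractiveness. Grechnikov \cite{Gr} removed the restrictions on the degree and on the attractiveness, and also counted the edges between nodes of given degrees. Both of his statistics agree with web data \cite{Zh}. It is natural to ask whether preferential attachment explains the other two findings as well.

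For the Buckley--Osthus model the answer is negative. Its edges point from new nodes to old ones, so its only directed cycles are loops. Moreover, Banerjee and Olvera-Cravioto \cite{BOC} proved that in such graphs PageRank has a strictly heavier tail than the in-degree.

Positive results are known for other kinds of models. The giant strongly connected component has been studied in uniform random digraphs \cite{Karp}, in digraphs with given degrees \cite{CF}, and in inhomogeneous digraphs \cite{BGJ}. A bow-tie also appears when the edges of an undirected expander, for instance a preferential attachment graph, are given random directions \cite{ABS}. The power-law hypothesis holds in the directed configuration model \cite{CLO} and in inhomogeneous digraphs \cite{LO}. In all these results, the degrees, weights or directions are supplied from outside and are not produced by growth.

The standard growth model for a directed web graph is that of Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}; a similar model was studied heuristically in \cite{KRR}. Its degrees are well understood \cite{BBCR,Sam,WR}. We know of no earlier theorem on its strongly connected components or on its PageRank.

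Our first goal is to describe the bow-tie of this model, also after random deletion of edges. Our second goal is to prove the power-law hypothesis for it. It turns out that an arbitrarily small rate of linking between existing pages is enough for both properties.

Several ideas come from earlier work. We use the embedding of urns into continuous time \cite{AK}, which was applied to this model in \cite{WR}. Our local limit is a directed relative of the P\'olya point tree of \cite{BBCS}. Undirected percolation on preferential attachment graphs has been analysed by means of killed branching random walks \cite{DM,EMO,HHR}, and sizes of the form $\exp(-c/\sqrt{p-p_c})$ occur in \cite{Rio,EMO}; see \cite{MS} for recent work on the critical behaviour. The passage from a local limit to the limit of PageRank is due to \cite{GHL}.

\section{The model and formulation of results}

The parameters are three probabilities $\alpha,\beta,\gamma$ with sum $1$ and two initial attractivenesses $a,b\ge0$. The graph $H_1$ consists of the node $1$ and a loop. For $\ell\ge2$, step $\ell$ turns $H_{\ell-1}$ into $H_\ell$. The step has a type $\sigma_\ell$, chosen independently of the past. We denote the three types by the same letters as their probabilities.
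\begin{itemize}
\item A step of type $\alpha$ adds a node $\ell$ and the edge $\ell\to T_\ell$.
\item A step of type $\beta$ adds the edge $S_\ell\to T_\ell$.
\item A step of type $\gamma$ adds a node $\ell$ and the edge $S_\ell\to\ell$.
\end{itemize}
Here $T_\ell$ is a node of $H_{\ell-1}$, chosen with probability proportional to its in-degree plus $a$. The node $S_\ell$ is chosen independently, with probability proportional to its out-degree plus $b$. For $\alpha=1$ we get the Buckley--Osthus model with one edge per node, apart from the treatment of loops. Reversing all edges exchanges $\alpha$ with $\gamma$ and $a$ with $b$. We call the result the \emph{mirror model}.

Put
\begin{gather*}
\nu=\alpha+\gamma,\qquad A=1+a\nu,\qquad B=1+b\nu,\qquad J=\alpha a(b+1)+\gamma b(a+1),\\
c_1=\frac{\alpha+\beta}A,\qquad c_2=\frac{\beta+\gamma}B,\qquad a_1=\frac{\alpha a}A,\qquad a_2=\frac{\gamma b}B,\qquad K=\frac{\beta J}{AB}.
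\end{gather*}
If $\beta=0$, the graph is a tree with a loop. If $J=0$, no node except $1$ has both an incoming and an outgoing edge. In both cases all directed cycles are loops. \emph{We therefore assume that $\beta>0$ and $J>0$.} Then $0<c_1,c_2<1$. The power-law exponents of the in- and out-degree are $1+1/c_1$ and $1+1/c_2$ \cite{BBCR}.

For $0<p\le1$, let $H_t(p)$ be obtained from $H_t$ by keeping each edge independently with probability $p$. The \emph{core} is the strongly connected component of the node $1$ in $H_t(p)$.

Consider the following system for functions $0\le G\le1$ and $U\ge0$ on $(0,1]$:
\begin{equation}\label{sys}
\begin{aligned}
G(y)&=\frac pA\,y^{c_1-1}\int_0^yz^{-c_1}\bigl(\alpha a\,\varphi_\alpha(z)+\gamma(a+1)\varphi_\gamma(z)\bigr)\,dz,\\
U(x)&=\frac1B\,x^{-c_2}\int_x^1y^{c_2-1}\bigl(\beta G(y)+p\gamma\,\varphi_\gamma(y)\bigr)\,dy,
\end{aligned}
\end{equation}
where $\varphi_\alpha=1-(1-G)(1+U)^{-b-1}$ and $\varphi_\gamma=1-(1+U)^{-b}$. We shall see that it has a largest solution, and we always take that one. Let $\psi_\gamma$ and $\psi_\alpha$ be, in this order, the functions $\varphi_\alpha$ and $\varphi_\gamma$ of the mirror model. Define
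\begin{gather*}
\Phi=\frac1\nu\int_0^1(\alpha\varphi_\alpha+\gamma\varphi_\gamma)\,dx,\qquad
\Psi=\frac1\nu\int_0^1(\alpha\psi_\alpha+\gamma\psi_\gamma)\,dx,\\
\Theta=\frac1\nu\int_0^1(\alpha\varphi_\alpha\psi_\alpha+\gamma\varphi_\gamma\psi_\gamma)\,dx.
\end{gather*}

\begin{theorem}
As $t\to\infty$, the proportions of nodes of $H_t(p)$ that can reach the core, that can be reached from the core, and that belong to the core converge in probability to $\Phi$, $\Psi$ and $\Theta$. The proportion of nodes that lie on a directed cycle outside the core tends to $0$ in probability. The probability that one uniformly chosen node can reach another tends to $\Phi\Psi$.

The numbers $\Phi,\Psi,\Theta$ are all positive if
\begin{equation}\label{crit}
c_1+c_2+p(a_1+a_2)+2\sqrt{pK}>1,
\end{equation}
and they are all zero otherwise.
\end{theorem}

A direct calculation gives
\begin{equation}\label{pone}
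c_1+c_2+a_1+a_2=1+\frac{\beta(1+\alpha a+\gamma b)}{AB}.
\end{equation}
So (\ref{crit}) always holds for $p=1$, and we obtain the following statement.

\begin{corollary}
The graph $H_t$ has a unique giant strongly connected component. If $\alpha,\gamma>0$, then each of the four parts of its bow-tie contains a positive proportion of the nodes. The giant component survives in $H_t(p)$ exactly for $p>p_c$. Here $p_c=0$ if $c_1+c_2\ge1$, and otherwise
$$
\sqrt{p_c}=\frac{\sqrt{K+(a_1+a_2)(1-c_1-c_2)}-\sqrt K}{a_1+a_2}.
$$
\end{corollary}

The four proportions are $\Theta$, $\Phi-\Theta$, $\Psi-\Theta$ and $1-\Phi-\Psi+\Theta$. They are positive because, for $\alpha,\gamma>0$, all the functions $\varphi$ and $\psi$ are smaller than $1$ by (\ref{sys}). The exponents $2.1$ and $2.7$ measured in \cite{Broder} correspond to $c_1+c_2>1$. For such parameters the core survives the random deletion of any fixed proportion of the links.

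Next we describe how the bow-tie appears. Put
\begin{gather*}
\lambda_1=1-c_1-pa_1,\qquad\lambda_2=c_2+pa_2,\qquad\lambda=\lambda_1-\lambda_2,\qquad\theta=\frac{\lambda_1+\lambda_2}2,\\
\Delta=pK,\qquad L=\int_0^\infty\frac{dz}{z^2-\lambda z+\Delta}.
\end{gather*}
Condition (\ref{crit}) says that $\lambda<2\sqrt\Delta$, that is, that the denominator has no nonnegative root. We use $L$ only in this case. The mirror model has the same $\lambda,\Delta,L$, and has $1-\theta$ in place of $\theta$.

\begin{theorem}
In each of the two regimes below,
$$
\Theta=e^{-L+O(\log L)},\qquad\Phi=e^{-\theta L+O(\log L)},\qquad\Psi=e^{-(1-\theta)L+O(\log L)}.
$$
\begin{enumerate}
\item[(i)] The model is fixed, $c_1+c_2<1$, and $p\downarrow p_c$. Then
$$
L=\pi\Bigl(\bigl(K+(a_1+a_2)\sqrt{p_cK}\bigr)(p-p_c)\Bigr)^{-1/2}+O(1).
$$
\item[(ii)] We have $p=1$ and $\beta\downarrow0$, while $a,b$ and the ratio $\alpha/\gamma\in(0,\infty)$ are fixed. Then $\theta=\gamma+O(\beta)$ and
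$$
L=\frac\pi2\left(\beta\Bigl(\frac{\alpha a}{1+a}+\frac{\gamma b}{1+b}\Bigr)\right)^{-1/2}+O(1).
$$
\end{enumerate}
\end{theorem}

Thus the transition is of infinite order. Near it, the core is much smaller than either wing of the bow-tie.

We now turn to PageRank. Fix a damping factor $\rho\in(0,1)$. Let $D_v$ and $d_v$ be the in- and out-degree of $v$ in $H_t$. The PageRank is the solution of
\begin{equation}\label{pr}
R_v=1-\rho+\rho\sum_{u\to v}\frac{R_u}{d_u},
\end{equation}
where edges are counted with multiplicity. If the random surfer also restarts at nodes without outgoing edges, then all the $R_v$ are multiplied by a common factor between $1$ and $1/(1-\rho)$.

\begin{theorem}
The empirical distribution of the pairs $(D_v,R_v)$ in $H_t$ converges weakly, in probability, to the law of a pair $(D,R)$. There are constants $C_0,\kappa\in(0,\infty)$ such that, as $r\to\infty$,
$$
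\Pr(D>r)\sim C_0r^{-1/c_1},\qquad\Pr(|R-\kappa D|>r)=o\bigl(r^{-1/c_1}\bigr).
$$
\end{theorem}

The asymptotics of the in-degree is known from \cite{BBCR}. The second relation is new, and it gives the power-law hypothesis in a strong form.

\begin{corollary}
We have $\Pr(R>r)\sim\kappa^{1/c_1}\Pr(D>r)$. Conditionally on $D>r$, or on $R>r$, the ratio $R/D$ tends to $\kappa$ in probability as $r\to\infty$.
\end{corollary}

As in \cite{CLO,BOC}, these statements concern the limiting law: first $t\to\infty$, and then $r\to\infty$. The contrast with \cite{BOC} has a simple cause. In the Buckley--Osthus model an old page passes its large rank to a fixed number of still older pages, so rank accumulates. Here the out-degree of an old page grows too, and most of its rank goes to typical link targets.

\section{Reformulation of the model}

We write $[P]$ for the indicator of a property $P$. The letters $c,C$ denote positive constants that may change from line to line.

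A \emph{mark} is a triple $m=(\sigma,\xi,\xi')$. Let $Q$ be the following law on marks. The type $\sigma$ has probabilities $\alpha,\beta,\gamma$. Given $\sigma$, the variables $\xi,\xi'$ are independent Gamma variables of scale $1$. Their shapes are $(a,b+1)$ for type $\alpha$, $(0,0)$ for type $\beta$, and $(a+1,b)$ for type $\gamma$. A Gamma variable of shape $0$ equals $0$. Note that
$$
E_Q\xi=A(1-c_1),\qquad E_Q\xi'=B(1-c_2),\qquad E_Q\xi\xi'=J.
$$

\begin{lemma}\label{env}
The graphs $H_t$ can be constructed together with an \emph{environment} that consists of marks $m_\ell=(\sigma_\ell,\xi_\ell,\xi'_\ell)$ and weights $W_\ell,W'_\ell\ge0$, with $W_1,W'_1>0$, so that the following holds.
\begin{enumerate}
\item[(a)] The marks $m_\ell$, $\ell\ge2$, are independent with law $Q$.
\item[(b)] Given the environment, all the $T_\ell$ and $S_\ell$ are independent. For $v<\ell$,
$$
\Pr(T_\ell=v)=\frac{W_v}{\sum_{u<\ell}W_u},\qquad\Pr(S_\ell=v)=\frac{W'_v}{\sum_{u<\ell}W'_u}.
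$$
\item[(c)] Almost surely, $W_v=(1+o(1))\xi_vv^{-c_1}$ and $\sum_{u<\ell}W_u\sim A\ell^{1-c_1}$. The same holds with $W',\xi',c_2,B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the types. Then the sequences $(T_\ell)$ and $(S_\ell)$ are independent, so it suffices to construct the first one. Let the in-degree of each node jump by one at a rate equal to the in-degree plus $a$. A step of type $\alpha$ or $\beta$ waits for the next jump, and $T_\ell$ is the node that jumps. A step of type $\gamma$ takes no time. Let $\tau_\ell$ be the time of step $\ell$, with $\tau_1=0$.

A birth process whose rate starts at $w$ and increases by one at each jump is a mixed Poisson process. Its intensity at age $s$ is $\xi e^s$, where $\xi$ is a Gamma variable of shape $w$ \cite{Ke}. Take independent variables $\xi_v$ of this kind for all nodes. This gives (a). Given these variables, the node $v$ jumps at time $\tau$ at rate $W_ve^\tau$, where $W_v=\xi_ve^{-\tau_v}$. The node that jumps next is therefore chosen in proportion to the weights, independently of the time of the jump. This choice has no effect on later rates. Hence (b) holds.

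Without conditioning on the $\xi_v$, we have $\tau_\ell-\tau_{\ell-1}=[\sigma_\ell\ne\gamma]E_\ell/A_{\ell-1}$. Here the $E_\ell$ are standard exponential variables, independent of each other and of the types, and $A_\ell$ is $\ell$ plus $a$ times the number of nodes of $H_\ell$. Almost surely $A_\ell=A\ell+O(\ell^{2/3})$. Also, the series $\sum_\ell([\sigma_\ell\ne\gamma]E_\ell-\alpha-\beta)/\ell$ converges almost surely. So $\tau_\ell-c_1\log\ell$ converges. After multiplying all weights by a common factor, we get the first part of (c). The second part follows by the strong law of large numbers and partial summation.
\end{proof}

We now define the local limit. A \emph{point} is a pair $(x,m)$, where $x\in(0,1]$ is called its time. For $x<y$, put
$$
k(x,m;y)=\frac\xi A\,x^{-c_1}y^{c_1-1},\qquad k'(x,m;y)=\frac{\xi'}B\,x^{-c_2}y^{c_2-1}.
$$
For fixed $y$, these are probability densities on $\{x<y\}$ with respect to $dx\,Q(dm)$. Random points with these densities are called a \emph{head draw} and a \emph{tail draw} at time $y$.

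The directed tree $\T$ has a root $o$ with a uniform time and an independent mark of law $Q(\cdot\mid\sigma\ne\beta)$. A node $(x,m)$ has the following edges.
\begin{itemize}
\item It has a \emph{birth edge}. For $\sigma=\alpha$, this edge goes to a head draw at time $x$. For $\sigma=\gamma$, it comes from a tail draw at time $x$.
\item It receives edges at the times $y\in(x,1)$ of a Poisson process with intensity $(\alpha+\beta)k(x,m;y)$. With probability $\beta/(\alpha+\beta)$, such an edge comes from a tail draw at time $y$. Otherwise it is the birth edge of a new node with time $y$ and mark of law $Q(\cdot\mid\sigma=\alpha)$.
\item It sends edges at the times $y\in(x,1)$ of a Poisson process with intensity $(\beta+\gamma)k'(x,m;y)$. With probability $\beta/(\beta+\gamma)$, such an edge goes to a head draw at time $y$. Otherwise it is the birth edge of a new node with time $y$ and mark of law $Q(\cdot\mid\sigma=\gamma)$.
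\end{itemize}
All new nodes are expanded independently by the same rules, except that no node gets a second birth edge. The two Poisson processes have total masses $\xi(x^{-c_1}-1)$ and $\xi'(x^{-c_2}-1)$, so $\T$ is locally finite. We obtain $\T(p)$ by keeping each edge with probability $p$.

\begin{lemma}\label{loc}
Label each node $v$ of $H_t$ by the point $(v/t,m_v)$, and record which edges are kept. For every fixed radius, the empirical distribution of the balls around the nodes of $H_t$ converges weakly, in probability, to the law of the ball around $o$ in $\T$.
\end{lemma}

\begin{proof}
Fix an environment for which Lemma \ref{env}(c) holds and $t^{-1}\sum_{\ell\le t}\delta_{(\ell/t,m_\ell)}$ converges weakly to $dx\,Q(dm)$. Almost every environment has these properties. Uniformly for $\eta t\le v<\ell\le t$, with $\eta>0$ fixed,
\begin{equation}\label{kernel}
\Pr(T_\ell=v)=\frac{1+o(1)}t\,k(v/t,m_v;\ell/t),
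\end{equation}
and similarly for $S_\ell$.

Reveal the ball around a uniform node one vertex at a time. If $\ell/t\to y$, then the label of $T_\ell$ converges in law to a head draw at time $y$. No mass is lost in this limit, because $k$ is a probability density. If the label of $v$ converges, then the events $\{T_\ell=v\}$ are independent and have the probabilities (\ref{kernel}). So the steps at which they occur, with their marks, converge to the Poisson process described above. The same is true of the $S_\ell$.

Suppose that a bounded number of nodes have been met, with bounded marks and with times bounded away from $0$. Then conditioning on what has been revealed changes the probabilities for the other steps by factors $1+O(1/t)$. A node already met is met again with probability $O(1/t)$. The ball in $\T$ is almost surely finite, so induction gives convergence in law. The same argument with two independent uniform roots gives two independent limits. Hence the empirical averages of bounded continuous functions have variances tending to zero.
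\end{proof}

\section{Proof of Theorem 1}

The nodes of $\T(p)$ that can be reached from $o$ form the \emph{forward tree}. It is a branching process whose types are points. The nodes that can reach $o$ form the \emph{backward tree}, which is the forward tree of the mirror model. Given the time and the type of $o$, the two trees are independent.

For a function $f\ge0$ of a point, put
\begin{align*}
G_f(y)&=p\int_0^yE_Q\bigl(k(z,m;y)f(z,m)\bigr)\,dz,\\
U_f(x)&=\frac1B\,x^{-c_2}\int_x^1y^{c_2-1}\Bigl(\beta G_f(y)+pE_Q\bigl([\sigma=\gamma]f(y,m)\bigr)\Bigr)dy.
\end{align*}
The expected sum of $f$ over the children of $(x,m)$ in the forward tree is
$$
\M f(x,m)=[\sigma=\alpha]G_f(x)+\xi'U_f(x).
$$
If $f\le1$, then the expectation of $1-\prod(1-f)$, with the product over the children, is
$$
\mathcal Nf(x,m)=1-\bigl(1-[\sigma=\alpha]G_f(x)\bigr)e^{-\xi'U_f(x)}.
$$

The probability $\varphi(x,m)$ that the forward tree of $(x,m)$ is infinite equals $\lim_n\mathcal N^n1$. It is a fixed point of the monotone operator $\mathcal N$, and it dominates every $f$ with $0\le f\le1$ and $f\le\mathcal Nf$. Averaging over $\xi$ and $\xi'$, we see that $(G_\varphi,U_\varphi)$ solves (\ref{sys}).

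Call $(G,U)$ a \emph{subsolution} if (\ref{sys}) holds with $\le$ in place of $=$. For a subsolution, the function $f=1-(1-[\sigma=\alpha]G)e^{-\xi'U}$ satisfies $G_f\ge G$ and $U_f\ge U$. Hence $f\le\mathcal Nf$, so $f\le\varphi$, and $(G,U)\le(G_\varphi,U_\varphi)$. Thus $(G_\varphi,U_\varphi)$ is the largest solution, and it dominates all subsolutions. It follows that $\Phi$, $\Psi$ and $\Theta$ are the probabilities that the forward tree, the backward tree, and both trees are infinite.

We shall apply $\M$ to functions of the form $f=[\sigma=\alpha]g(x)+\xi'u(x)$. For these,
\begin{equation}\label{lin}
\begin{aligned}
G_f(y)&=p\,y^{c_1-1}\int_0^yz^{-c_1}\Bigl(a_1g(z)+\frac JA\,u(z)\Bigr)dz,\\
U_f(x)&=x^{-c_2}\int_x^1y^{c_2-1}\Bigl(\frac\beta B\,G_f(y)+pa_2u(y)\Bigr)dy.
\end{aligned}
\end{equation}

\begin{lemma}\label{sub}
If (\ref{crit}) fails, then $\Phi=0$.
\end{lemma}

\begin{proof}
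We have $\lambda\ge2\sqrt\Delta>0$. Take $u=x^{-\theta}$ and $g=\frac{2pJ}{A\lambda}x^{-\theta}$. Since $1-c_1-\theta=pa_1+\lambda/2$ and $\theta-c_2=pa_2+\lambda/2$, formulas (\ref{lin}) give
$$
G_f=g,\qquad U_f(x)=\frac{2\Delta/\lambda+pa_2}{\lambda/2+pa_2}\,(x^{-\theta}-x^{-c_2})\le x^{-\theta}-x^{-c_2}.
$$
So $f-\M f\ge\xi'x^{-c_2}$. Summing over the generations, we see that the expected sum of $\xi'x^{-c_2}$ over the forward tree is at most the value of $f$ at the root. The quantity $\xi'x^{-c_2}$ bounds the mean number of Poisson edges sent by a node. Hence the forward tree almost surely has finitely many such edges.

Its other edges are birth edges of nodes of type $\alpha$. A chain of these continues at each step with probability $pa_1/(1-c_1)$, which is less than $1$ because $\lambda_1>0$. So all these chains are finite.
\end{proof}

Let $N_\eta$ be the number of nodes of the forward tree that have time at most $\eta$, while all their proper ancestors have times greater than $\eta$.

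\begin{lemma}\label{ends}
Almost surely, an infinite forward tree contains nodes with arbitrarily small times. If $\Phi>0$, then $U>0$ on $(0,1)$, and almost surely $N_\eta\to\infty$ as $\eta\to0$ whenever the forward tree is infinite.
\end{lemma}

\begin{proof}
Consider the descendants of a node $(x,m)$ that are reached without any head draw. Their times increase along the tree, and their intensities are bounded on $[x,1]$ after averaging over the marks. So their expected number is finite. An infinite forward tree therefore contains infinitely many head draws. Whatever its time, a head draw gives a node with time at most $z$ and $\xi'\ge1$ with probability at least $cz^{1-c_1}$. Here we use $J>0$. By the conditional Borel--Cantelli lemma, an infinite forward tree contains infinitely many such nodes for every $z>0$.

Now let $\Phi>0$. Then $G$ is not identically zero, and (\ref{sys}) gives $G(1)\ge y^{1-c_1}G(y)$, so $G(1)>0$. Recall that $G(y)/p$ is the probability that the forward tree of a head draw at time $y$ is infinite. If we delete from this tree all edges with times greater than $y$, and divide all times by $y$, we get the tree of a head draw at time $1$. Hence $G(y)\ge G(1)$. By (\ref{sys}), $U$ is positive on $(0,1)$ and bounded below on $(0,1/2]$.

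Fix $n$. A node with time at most $1/2$ and $\xi'\ge1$ has, with probability bounded below, at least $n$ children with infinite forward trees. On survival, such nodes occur in infinitely many generations. By L\'evy's zero--one law, some node does have $n$ children with infinite trees. If $\eta$ is smaller than the times of these children and of all their ancestors, then each of the $n$ trees contributes to $N_\eta$. So $N_\eta\ge n$.
\end{proof}

Suppose that $g$ and $u$ vanish on $(0,\eta)$. By (\ref{lin}), the equations $G_f=g$ and $U_f=u$ hold on $[\eta,1]$ if and only if
\begin{equation}\label{ode}
xg'=-\lambda_1g+\frac{pJ}A\,u,\qquad xu'=-\lambda_2u-\frac\beta B\,g,\qquad g(\eta)=u(1)=0.
\end{equation}
Start with $g(\eta)=0$ and $u(\eta)=1$. The ratio $z=\beta g/(Bu)$ satisfies $xz'=z^2-\lambda z+\Delta$. Under (\ref{crit}), it increases from $0$ to $\infty$ while $\log x$ increases by $L$. So for $\eta=e^{-L}$ the problem (\ref{ode}) has a solution with $g>0$ on $(\eta,1]$ and $u>0$ on $[\eta,1)$. Since $g'(\eta)>0$ and $u'(1)<0$, this solution satisfies
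\begin{equation}\label{hopf}
g(x)\ge c(x-\eta),\qquad u(x)\ge c(1-x)\qquad(\eta\le x\le1).
\end{equation}

\begin{lemma}\label{big}
Assume (\ref{crit}), and let $\mathcal O_t$ be the set of nodes that can be reached from $1$ in $H_t(p)$. For every $\zeta>0$ there is $\eps>0$ such that, for all large $t$, with probability at least $1-\zeta$,
$$
|\mathcal O_t|\ge\eps t\qquad\text{and}\qquad\sum_{v\in\mathcal O_t}W'_v\ge\eps\sum_{v\le t}W'_v.
$$
\end{lemma}

\begin{proof}
First, we construct a test function. Choose $p'<p$ that still satisfies (\ref{crit}). Let $\eta,g,u$ be the solution of (\ref{ode}) for $p'$, and put $f=[\sigma=\alpha]g+\xi'u$. The operators $G_f$ and $U_f$ are proportional to $p$. So $G_f=(p/p')g$ and $U_f=(p/p')u$ on $[\eta,1]$. Put
$$
h=f\cdot[\xi\le M,\ \xi'\le M,\ f\ge1/M].
$$
The number $\eps_M=\sup_xE_Q\bigl((1+\xi)(f-h)\bigr)$ tends to $0$ as $M\to\infty$. On $[\eta,1]$ we have $G_{f-h}(x)\le C\eps_M(x-\eta)$ and $U_{f-h}(x)\le C\eps_M(1-x)$. By (\ref{hopf}), we can fix $M$ and $\delta>0$ so that $G_h\ge(1+\delta)g$ and $U_h\ge(1+\delta)u$. In particular,
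$$
\M h\ge(1+\delta)h.
$$

Second, we explore the graph. Fix an environment as in the proof of Lemma \ref{loc}. Write $h(v)=h(v/t,m_v)$, and call $v$ \emph{good} if $h(v)>0$. For a good node $v$, we have $1/M\le h(v)\le C$, and both $\Pr(T_\ell=v)$ and $\Pr(S_\ell=v)$ are at most $C/t$. The function $h$ is bounded and almost everywhere continuous. Hence, by (\ref{kernel}), the expected sum of $h$ over the heads of the kept edges leaving $v$ is $\M h(v)+o(1)$, uniformly over good $v$.

To \emph{process} a node, we reveal all steps $\ell\le t$ whose edge leaves this node, the heads of these edges, and whether they are kept. These steps become \emph{used}. The good heads of kept edges that have not been seen before become \emph{active}. A processed node is no longer active.

We process the node $1$ first. Since $\Pr(S_\ell=1)$ has order $\ell^{c_2-1}$, this uses $o(t)$ steps in probability. Among them, the steps of type $\beta$ with $\ell>(1+\eta)t/2$ number of the order of $t^{c_2}$. Each of them gives a kept edge with a good head with probability bounded below, because $G_h\ge g$. So the number of active nodes tends to infinity in probability.

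We then process active nodes one at a time. We stop when no node is active, or $\eps t$ nodes have been processed, or more than $\sqrt\eps\,t$ steps have been used. Let $Z_n$ be the sum of $h$ over the active nodes after $n$ of these rounds.

Consider a round in which $v$ is processed. For an unused step $\ell>v$ of type $\beta$ or $\gamma$, we know only that $S_\ell$ is not a processed node. The processed nodes have total probability at most $C\eps+o(1)$ for $S_\ell$. So, for small $\eps$, the events $\{S_\ell=v\}$ are conditionally independent, and their probabilities lie between one and two times the original ones. The draws $T_\ell$ and the decisions to keep an edge have not been examined for any unused step. At most $\sqrt\eps\,t$ steps are used, and at most that many heads have been seen. Excluding them reduces the expected gain by $O(\sqrt\eps)$. Repeated heads within the round reduce it by $O(1/t)$. Hence the increment of $Z_n$ has conditional mean at least
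$$
\M h(v)-h(v)-C\sqrt\eps-o(1)\ge\frac\delta{2M}
$$
for small $\eps$ and large $t$. Its conditional second moment is bounded.

By Kolmogorov's inequality on dyadic blocks, $Z_n$ reaches $0$ with conditional probability $O(1/Z_0)$, which tends to $0$. Each round uses a bounded expected number of steps. So, by Markov's inequality, we stop because of used steps with probability at most $C\sqrt\eps+o(1)$. In the remaining case, $\mathcal O_t$ contains at least $\eps t$ good nodes.

Good nodes have $\xi'>0$. If $\eps'$ is small enough, then for large $t$ at most $\eps t/2$ nodes have $0<\xi'<\eps'$. By Lemma \ref{env}(c), the other good nodes of $\mathcal O_t$ carry a proportion at least $\eps\eps'/(3B)$ of the total weight $W'$. The constants do not depend on the environment, and the lemma follows.
\end{proof}

Now we prove the theorem. Let $v$ be a uniform node of $H_t(p)$. Let $F_n$ be the event that at least $n$ nodes can be reached from $v$, and let $F$ be the event that $v$ can reach $1$. By Lemma \ref{loc}, $\lim_n\lim_t\Pr(F_n)=\Phi$. On $F\setminus F_n$, the node $1$ is within distance $n$ of $v$. This has probability $o(1)$, since all nodes of $\T$ have positive times. We claim that
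\begin{equation}\label{lower}
\liminf_{t\to\infty}\Pr(F)\ge\Phi.
\end{equation}

We may assume that $\Phi>0$. Then (\ref{crit}) holds by Lemma \ref{sub}. Fix $\zeta>0$, take $\eps$ from Lemma \ref{big} for the mirror model, and choose $j$ with $(1-\eps)^j<\zeta$. By Lemma \ref{ends}, there are $\eta>0$ and $r$ such that the following has probability greater than $\Phi-\zeta$: the root has time greater than $\eta$, and at least $j$ of the nodes counted by $N_\eta$ lie in the first $r$ generations.

Put $s=\lfloor\eta t\rfloor$. Explore forward from $v$ to depth $r$, expanding only nodes greater than $s$. When a head $T_\ell$ is at most $s$, reveal only this fact. By Lemma \ref{loc}, for large $t$ we find at least $j$ kept edges with such heads with probability at least $\Phi-\zeta$.

This exploration examines only steps $\ell>s$. Given the environment, the exploration and the graph $H_s(p)$, the hidden heads are therefore independent, and each is distributed in proportion to $(W_u)_{u\le s}$. With probability at least $1-\zeta$, the nodes that can reach $1$ in $H_s(p)$ carry a proportion at least $\eps$ of this weight. Hence $\Pr(F)\ge\Phi-3\zeta$ for large $t$. This proves (\ref{lower}).

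It follows that
\begin{equation}\label{almost}
\lim_{n\to\infty}\limsup_{t\to\infty}\Pr(F\triangle F_n)=0.
\end{equation}
The same holds for the mirror events. The proportions of nodes satisfying $F_n$, its mirror event, or both, converge in probability by Lemma \ref{loc}. Together with (\ref{almost}), this gives the limits $\Phi$, $\Psi$ and $\Theta$.

If $v$ lies on a directed cycle, then either a cycle lies within distance $n$ of $v$, or both $F_n$ and its mirror event hold. The first case has probability $o(1)$. In the second case, $v$ is in the core apart from an event of small probability, by (\ref{almost}).

Let $v'$ be a second uniform node. The probability that $v$ can reach $v'$ while $F_n$ fails for $v$, or its mirror event fails for $v'$, tends to zero. So, by (\ref{almost}), $v$ can reach $v'$ asymptotically exactly when $v$ can reach $1$ and $1$ can reach $v'$. The probability of this tends to $\Phi\Psi$.

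Finally, if (\ref{crit}) fails, then $\Phi=\Psi=\Theta=0$ by Lemma \ref{sub} and its mirror version. If (\ref{crit}) holds, then Lemma \ref{big} and the limits just proved give $\Psi>0$, and likewise $\Phi>0$. By Lemma \ref{ends}, $U$ and its mirror function are then positive on $(0,1)$. Since $J>0$, some type of positive probability has two positive Gamma shapes. For this type $\varphi_\sigma\psi_\sigma>0$, so $\Theta>0$. Theorem 1 is proved.

\section{Proof of Theorem 2}

In both regimes, $\lambda^2<4\Delta$ eventually. Put $w=\sqrt{\Delta-\lambda^2/4}$ and $s=L+\log x$. Substitution shows that the solution of (\ref{ode}) on $[e^{-L},1]$ is
\begin{equation}\label{sine}
g=\frac{pJ}A\,e^{-\theta s}\,\frac{\sin ws}w,\qquad u=\sqrt\Delta\,e^{-\theta s}\,\frac{\sin w(L-s)}w,
\end{equation}
where $wL\in(0,\pi)$ is determined by
\begin{equation}\label{angle}
\cos wL=-\frac\lambda{2\sqrt\Delta},\qquad\sin wL=\frac w{\sqrt\Delta}.
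\end{equation}

In regime (i), $wL=\pi+O(w)$ and
$$
w^2=\bigl(K+(a_1+a_2)\sqrt{p_cK}\bigr)(p-p_c)+O\bigl((p-p_c)^2\bigr).
$$
In regime (ii), (\ref{pone}) gives $\lambda=O(\beta)$. So $wL=\pi/2+O(\sqrt\beta)$ and $w=\sqrt K(1+O(\beta))$. Also $\lambda_1=\gamma(1+a)/A=\gamma+O(\beta)$. These relations give the stated formulas for $L$ and $\theta$. In both regimes, $w$ has order $1/L$, while $\theta$, $1-\theta$ and $pJ/A$ stay bounded away from zero.

For the upper bounds, put $\eta=e^{1-L}$. By (\ref{sine}), $g(\eta)\ge c$. Define
$$
f(x,m)=\frac{[\sigma=\alpha]g(x)+\xi'u(x)}{g(\eta)}\quad(x>\eta),\qquad f(x,m)=1\quad(x\le\eta).
$$
A head draw at time $y>\eta$ has time at most $\eta$ with probability $(\eta/y)^{1-c_1}$. On the other hand, integrating (\ref{ode}) from $\eta$ gives
$$
g(y)=g(\eta)(\eta/y)^{1-c_1}+p\,y^{c_1-1}\int_\eta^yz^{-c_1}\Bigl(a_1g+\frac JA\,u\Bigr)dz.
$$
Hence $G_f\le g/g(\eta)$ on $(\eta,1]$. It follows that $U_f\le u/g(\eta)$ and $\M f\le f$ there. So $f$ bounds the probability that the forward tree contains a node with time at most $\eta$. By Lemma \ref{ends}, $\varphi\le f$. Using (\ref{sine}) and its mirror version, we obtain, for both types $\sigma$ and all $x$,
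$$
\varphi_\sigma(x)\le\min\bigl\{1,CL(xe^L)^{-\theta}\bigr\},\qquad\psi_\sigma(x)\le\min\bigl\{1,CL(xe^L)^{\theta-1}\bigr\}.
$$
Integrating these functions and their product gives the three upper bounds.

For the lower bounds, put $p'=p(1-L^{-5})$. By (\ref{angle}), the corresponding parameters satisfy $L'=L+o(1)$ and $\theta'=\theta+O(L^{-5})$. Let $g,u$ now be the functions (\ref{sine}) for $p'$, extended by zero to $(0,e^{-L'})$. They are at most $CL$. Insert $G=L^{-7}g$ and $U=L^{-7}u$ into the right-hand sides of (\ref{sys}). For these functions,
$$
\varphi_\alpha\ge(1-CL^{-6})\bigl(G+(b+1)U\bigr),\qquad\varphi_\gamma\ge(1-CL^{-6})\,bU.
$$
Since $p(1-CL^{-6})\ge p'$, the linear equations (\ref{lin}) for $p'$ show that $(G,U)$ is a subsolution. So it lies below the largest solution.

By (\ref{sine}), (\ref{angle}) and the concavity of the sine on $[0,\pi]$, we have $u(x)\ge cL^{-1}(xe^L)^{-\theta}$ for $e^{-L'}\le x\le1/e$. Take a type $\sigma$ of positive probability with two positive Gamma shapes. On this interval,
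$$
\varphi_\sigma(x)\ge cL^{-8}(xe^L)^{-\theta},\qquad\psi_\sigma(x)\ge cL^{-8}(xe^L)^{\theta-1}.
$$
Integration gives the three lower bounds. Theorem 2 is proved.

\section{Proof of Theorem 3}

Here $p=1$. Let $R^{(0)}_v=1-\rho$, and obtain $R^{(N+1)}$ by inserting $R^{(N)}$ into the right-hand side of (\ref{pr}). We use this definition both on $H_t$ and on $\T$. The sequence $R_v^{(N)}$ increases to a limit $R_v$, and $R_v^{(N)}$ depends only on a ball of fixed radius around $v$. On $H_t$, the average of $R_v-R_v^{(N)}$ is at most $\rho^{N+1}$.

Being a local limit of finite graphs, $\T$ satisfies the mass transport principle \cite{AL}. In particular, for every nonnegative measurable function $F$ of a rooted graph,
\begin{equation}\label{mtp}
E\sum_{u\to o}F(\T,u)=E\bigl(d_oF(\T,o)\bigr).
\end{equation}
Taking $F(\T,u)=[d_u\ge1]R_u^{(N)}/d_u$ and using induction, we get $ER_o\le1$. So $R_o$ is almost surely finite, and Lemma \ref{loc} gives the convergence in the theorem with $(D,R)=(D_o,R_o)$.

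Write $R=1-\rho+\rho S$, where $S=\sum_{u\to o}Z_u$ and $Z_u=R_u/d_u$. Condition on the point $(x,m)$ of the root. Then $S$ is a compound Poisson sum, plus one independent term from the birth edge if $\sigma=\gamma$. Its law depends only on $(x,\sigma,\xi)$. Since $\T$ is a tree, $S$ is independent of $d_o$, which equals $[\sigma=\alpha]$ plus a Poisson variable of mean $\xi'(x^{-c_2}-1)$. Let $\mu=E(S\mid x,m)$. We shall use the fact that a Poisson variable $P$ of mean $y$ satisfies
\begin{equation}\label{pois}
E\frac1{1+P}\le\min\{1,1/y\}.
\end{equation}

\medskip\noindent\emph{First, we find the asymptotics of $\mu$.} Put
$$
\bar R(x)=\int[\sigma\ne\beta]\,E(R\mid x,m)\,Q(dm),\qquad I(y)=\int_0^y\bar R(x)\,dx.
$$
Then $I(1)=\nu ER\le1$. Let $z_1(y)$ be the mean of $Z_u$ when $u$ is a node of type $\alpha$ with time $y$, joined to the root by its birth edge. Let $z_2(y)$ be the mean of $Z_u$ when $u$ is a tail draw at time $y$. In both cases, given the point of $u$, the variable $R_u$ has the same law as for a root with this point, and it is independent of $d_u$. With $z=\alpha z_1+\beta z_2$, we have
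\begin{equation}\label{mu}
\mu=\frac\xi A\,x^{-c_1}\int_x^1y^{c_1-1}z(y)\,dy+[\sigma=\gamma]z_2(x).
\end{equation}

In both cases $d_u$ is at least one plus the number of Poisson edges sent by $u$. For type $\alpha$, the shape of $\xi'$ is at least $1$, so $(\xi')^{-1/2}$ has a finite mean. By (\ref{pois}),
$$
\alpha z_1(y)\le Cy^{c_2/2}\bar R(y).
$$
For a tail draw with point $(x,m)$, (\ref{pois}) gives $\xi'x^{-c_2}E(1/d_u\mid x,m)\le1+\xi'$. Integrating against $k'$, and using that $\xi$ and $\xi'$ are independent given the type, we get
$$
z_2(y)\le Cy^{c_2-1}I(y).
$$

Suppose that $I(y)\le Cy^s$ for some $s\in[0,1-c_1]$. This is true for $s=0$. Then
\begin{equation}\label{dyadic}
\int_{y/2}^yz(x)\,dx\le Cy^{s+c_2/2},\qquad z_2(y)\le Cy^{s+c_2-1}.
\end{equation}
Splitting the integral in (\ref{mu}) into dyadic intervals, we obtain $\bar R(x)\le C(x^{-c_1}+x^{s+c_2/3-1})$. So $s$ can be replaced by $\min\{1-c_1,s+c_2/3\}$. After finitely many repetitions we reach $s=1-c_1$. Now (\ref{dyadic}) gives $\int_0^xy^{c_1-1}z(y)\,dy\le Cx^{c_2/2}$. Therefore the constant
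$$
\kappa=\frac\rho A\int_0^1y^{c_1-1}z(y)\,dy
$$
is finite, and it is positive because $Z_u>0$. With $X=\xi x^{-c_1}$, we have proved that
\begin{equation}\label{mean}
\rho\mu=\kappa X+O\bigl((1+\xi)x^{-c_1+c_2/2}\bigr).
\end{equation}
In particular, $\mu\le C(1+\xi)x^{-c_1}$.

\medskip\noindent\emph{Second, we record two moment inequalities.} Let $q>1$ and $\Lambda=E\bigl(\sum_{u\to o}Z_u^q\mid x,m\bigr)$. For every $\eps>0$, conditionally on $(x,m)$,
\begin{equation}\label{ros}
ES^q\le(1+\eps)\Lambda+C_\eps\mu^q,\qquad E|S-\mu|^q\le\eps\mu^q+C_\eps\Lambda.
\end{equation}
For the first inequality, we may truncate the $Z_u$ so that all moments are finite. We have
$$
S^q=\sum_uZ_uS^{q-1}\le(1+\eps/2)\sum_uZ_u^q+C_\eps\sum_uZ_u(S-Z_u)^{q-1}.
$$
By independence and the Mecke formula, the last sum has mean at most $\mu ES^{q-1}\le\mu(ES^q)^{1-1/q}$. Young's inequality allows us to absorb a small multiple of $ES^q$ into the left-hand side.

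For $q\le2$, the von Bahr--Esseen inequality gives $E|S-\mu|^q\le C\Lambda$. For $q>2$, Rosenthal's inequality gives the bound $C\Lambda+C(E\sum_uZ_u^2)^{q/2}$. By H\"older's inequality, the second term is at most $C(\mu^q)^\omega\Lambda^{1-\omega}$ with $\omega=(q-2)/(2q-2)$. Young's inequality again completes the proof. Both inequalities (\ref{ros}) remain true if $Z_u$ is replaced by $R_u^{(N)}/d_u$, or by $1$, in the definitions of $S,\mu,\Lambda$.

\medskip\noindent\emph{Third, we show that $E\Lambda<\infty$ for some $q>1/c_1$.} If $\sigma=\gamma$ and $b=0$, then $d_o=0$. In the other cases, $\xi'$ has a positive shape. Choose $\omega>0$ smaller than $1$, than $1/c_1-1$, and than the positive shapes of $\xi'$. By (\ref{pois}) and Jensen's inequality, for all $q\ge1/c_1$,
$$
E\bigl([d_o\ge1]d_o^{1-q}\mid x,\sigma,\xi\bigr)\le Cx^{c_2\omega}.
$$
Fix $q$ with $1<qc_1<1+c_2\omega$. Then
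\begin{equation}\label{key}
E\bigl([d_o\ge1]d_o^{1-q}\mu^q\bigr)\le C\int_0^1x^{c_2\omega-qc_1}\,dx<\infty.
\end{equation}

By the mass transport principle (\ref{mtp}),
$$
Y_N:=E\sum_{u\to o}\Bigl(\frac{R_u^{(N)}}{d_u}\Bigr)^q=E\Bigl([d_o\ge1]d_o^{1-q}\bigl(R_o^{(N)}\bigr)^q\Bigr).
$$
Choose $\eps$ with $\rho'=(1+\eps)^2\rho^q<1$. The first inequality in (\ref{ros}) gives
$$
E\Bigl(\bigl(R_o^{(N+1)}\bigr)^q\Bigm|x,m\Bigr)\le\rho'E\Bigl(\sum_{u\to o}\bigl(R_u^{(N)}/d_u\bigr)^q\Bigm|x,m\Bigr)+C(1+\mu^q).
$$
Multiply by $E([d_o\ge1]d_o^{1-q}\mid x,m)$, which is at most $1$, and take expectations. By conditional independence and (\ref{key}), we obtain $Y_{N+1}\le\rho'Y_N+C$. Since $Y_0\le1$, the sequence $Y_N$ is bounded. By monotone convergence, $E\Lambda<\infty$.

\medskip\noindent\emph{Finally, we estimate the tails.} The time $x$ is uniform and independent of $\xi$. Hence
$$
\Pr(X>r)=E\min\bigl\{1,(\xi/r)^{1/c_1}\bigr\}\sim C_0r^{-1/c_1},\qquad C_0=\nu^{-1}E_Q\xi^{1/c_1}>0.
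$$
In the same way, $\Pr(\mu>r)\le Cr^{-1/c_1}$. Since $q>1/c_1$, this implies $E([\mu\le r]\mu^q)\le Cr^{q-1/c_1}$. For any $M,\eps>0$, the second inequality in (\ref{ros}) gives
$$
\Pr(|S-\mu|>r)\le C(Mr)^{-1/c_1}+r^{-q}\Bigl(C\eps(Mr)^{q-1/c_1}+C_\eps E\Lambda\Bigr).
$$
Multiply by $r^{1/c_1}$, and let $r\to\infty$, then $\eps\to0$, and then $M\to\infty$. We get $\Pr(|S-\mu|>r)=o(r^{-1/c_1})$. The error term in (\ref{mean}) has a finite moment of some order greater than $1/c_1$. Therefore
$$
\Pr(|R-\kappa X|>r)=o\bigl(r^{-1/c_1}\bigr).
$$

The same argument applies to $D$, with every $Z_u$ replaced by $1$. In this case $\mu=\Lambda=X-\xi+[\sigma=\gamma]$, which has a finite mean. Hence $\Pr(|D-X|>r)=o(r^{-1/c_1})$. Together with the tail of $X$, these two estimates give both assertions about $(D,R)$. Theorem 3 is proved.

\end{document}
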